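\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title[A short proof of Nguyen's alternative]{A short proof of Nguyen's alternative for the vacuum Einstein conformal constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~C.~Nguyen derived nonuniqueness for the vacuum conformal constraint equations, and their solvability with vanishing TT-tensor, from a three-way alternative involving the limit equation of Dahl, Gicquaud and Humbert. We give a short proof of this alternative. It inverts only linear operators, and compares the Leray--Schauder degrees of one map on two order intervals. Nonuniqueness is obtained for all small values of the parameter, and not only along a sequence.
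\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A metric $\hat g$ and a symmetric $2$-tensor $\hat K$ on a manifold $M$ of dimension $n\ge3$ are initial data for the vacuum Einstein equations when
\[
R_{\hat g}-|\hat K|_{\hat g}^2+(\operatorname{tr}_{\hat g}\hat K)^2=0,\qquad
\operatorname{div}_{\hat g}\hat K=d\operatorname{tr}_{\hat g}\hat K .
\]
The conformal method (see \cite{BI}) builds such pairs from a metric $g$, a function $\tau$ and a TT-tensor $\sigma$, that is, a symmetric $2$-tensor with zero trace and divergence. Put
\[
N=\frac{2n}{n-2},\qquad \kappa=\frac{4(n-1)}{n-2},\qquad \beta=\frac{n-1}{n},
\]
and $LW_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n\nabla^kW_k\,g_{ij}$. The ansatz $\hat g=\varphi^{N-2}g$, $\hat K=\frac\tau n\hat g+\varphi^{-2}(\sigma+LW)$ leads to the \emph{conformal constraint equations} for a function $\varphi>0$ and a $1$-form $W$:
\begin{subequations}\label{CE}
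\begin{align}
\kappa\Delta\varphi+R\varphi&=-\beta\tau^2\varphi^{N-1}+|\sigma+LW|^2\varphi^{-N-1},\label{Lich}\\
-\tfrac12L^*LW&=\beta\varphi^Nd\tau .\label{vec}
\end{align}
\end{subequations}
Here $\Delta=-\operatorname{div}\nabla$, $R$ is the scalar curvature of $g$, and $L^*$ is the formal adjoint of $L$. We write
\[
\mathcal Y_g=\inf_{v\not\equiv0}\ \|v\|_{L^N}^{-2}\int_M\bigl(\kappa|dv|^2+Rv^2\bigr)
\]
for the Yamabe invariant.

On closed manifolds, the case of constant $\tau$ was settled by Isenberg \cite{Is}. For arbitrary $\tau$, Holst--Nagy--Tsogtgerel \cite{HNT} and Maxwell \cite{Ma} found solutions when $\mathcal Y_g>0$ and $\sigma\not\equiv0$ is small. For $\tau$ without zeros, Dahl--Gicquaud--Humbert \cite{DGH} proved existence unless
\[
-\tfrac12L^*LV=\alpha\sqrt\beta\,|LV|\,\frac{d\tau}{\tau}
\]
has a nonzero solution for some $\alpha\in(0,1]$; another proof is in \cite{Ng1}. Nguyen \cite{Ng2} then showed that one may fix $\alpha=1$ if a third possibility is allowed, and that this possibility does occur. His theorem is the subject of this article.

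\subsection{Statement of results}
Throughout, $M$ is closed and connected, $p>n$, and the seed data satisfy
\begin{equation}\label{data}
\begin{aligned}
&\bullet\ g\in C^2\text{ has no nonzero conformal Killing field},\\
&\bullet\ \tau\in W^{1,p}\text{ has no zeros},\\
&\bullet\ \sigma\in W^{1,p}\text{ is a TT-tensor and }\sigma\not\equiv0 .
\end{aligned}
\end{equation}
Solutions $(\varphi,W)$ are taken in $W^{2,p}_+\times W^{2,p}$, where $+$ marks the strictly positive functions. The norm $\|\cdot\|$ is the supremum norm.

\begin{Theorem}\label{main}
Under the assumptions \eqref{data}, one or more of the following holds.
\begin{itemize}
\item[(i)] The solutions of \eqref{CE} form a nonempty compact subset of $W^{2,p}_+\times W^{2,p}$.
\item[(ii)] Some nonzero $V\in W^{2,p}$ solves the limit equation
\begin{equation}\label{limit}
-\tfrac12L^*LV=\sqrt\beta\,|LV|\,\frac{d\tau}{\tau}.
\end{equation}
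\item[(iii)] For every continuous $f>0$, and also for $f=R$ when $\mathcal Y_g>0$, the system
\begin{equation}\label{modified}
\begin{aligned}
\kappa\Delta\varphi+f\varphi&=-\beta\tau^2\varphi^{N-1}+|LW|^2\varphi^{-N-1},\\
-\tfrac12L^*LW&=\beta\varphi^Nd\tau
\end{aligned}
\end{equation}
has a solution in $W^{2,p}_+\times W^{2,p}$. In addition, when $\mathcal Y_g>0$, the system \eqref{CE} with seed data $(g,t\tau,\sigma)$ has at least two solutions for every sufficiently small $t>0$.
\end{itemize}
\end{Theorem}

This is \cite[Theorem 1.1]{Ng2}, except that the last assertion is stated there only for a sequence $t_i\to0$. In the later paper \cite{Ng3}, a fixed point theorem for half-continuous maps gives two solutions for all small $t$ for the mean curvatures of Theorem \ref{nonex} below.

The proof in \cite{Ng2} is built on the nonlinear solution operator of a modified Lichnerowicz equation. It therefore needs existence, uniqueness and comparison results for that equation, together with conformal covariance and the implicit function theorem. Its homotopy can blow up in four regimes, which are analysed separately, and one of the two solutions in (iii) is imported from the small TT-tensor existence theorem.

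The proof below needs none of these steps. We write \eqref{CE} as a fixed point problem for a map given by an explicit formula. Our homotopies keep $\tau$ fixed in the region where $\varphi$ is large, so there is only one blow-up regime, and it gives (ii). If (i) and (ii) both fail, then for a small TT-tensor the map has degree $1$ on a small order interval and degree $0$ on a large one. This produces both solutions at once. The larger one converges to a solution of \eqref{modified} as the TT-tensor tends to zero.

Several ingredients are borrowed. The rescaling in Lemma \ref{blow}, and the comparison with a smooth approximation of the limit, come from \cite{DGH,Ng1}. We carry out that comparison at extremal points, as is usual for viscosity solutions \cite{CIL}. Lemma \ref{lower} is a version of Maxwell's lower bound \cite{Ma}, and the role of the inequality $2N>N+2$ for small solutions goes back to \cite{HNT}. Comparing degrees on a small and a large set is the classical approach to superlinear problems \cite{Am,FLN}. Anderson \cite{An} has studied the conformal method by a different degree theory, that of Smale.

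The same blow-up lemma also gives the applications in \cite{Ng2}.

\begin{Theorem}[Nonexistence]\label{nonex}
Assume \eqref{data} and $\tau>0$. Suppose that $|\sigma|\,|d\tau|\not\equiv0$ and that $|L(d\tau/\tau)|\le c\,|d\tau/\tau|^2$ for a constant $c>0$. Let $a>c/(2\sqrt\beta)$. Then \eqref{limit} with $\tau^a$ in place of $\tau$ has only the zero solution, and there is $k_0>0$ such that \eqref{CE} with seed data $(g,\tau^a,k\sigma)$ has no solution for $k\ge k_0$.
\end{Theorem}

The condition $|\sigma|\,|d\tau|\not\equiv0$ holds in particular when $\sigma$ is supported away from the critical set of $\tau$, as assumed in \cite{Ng2}.

\begin{Corollary}[Vanishing TT-tensor and nonuniqueness]\label{cor}
In the setting of Theorem \ref{nonex}, let $\mathcal Y_g>0$ and $k\ge k_0$. Then \eqref{CE} has a solution for the seed data $(g,\tau^a,0)$, and at least two for $(g,t\tau^a,k\sigma)$ whenever $t>0$ is small enough.
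\end{Corollary}

\section{Preliminaries}

Changing the signs of $\tau$, $\sigma$ and $W$ preserves \eqref{CE} and \eqref{modified}, and does not alter \eqref{limit}. So we assume $\tau>0$.

We begin with standard linear theory. The embeddings $W^{1,p}\subset C^0$ and $W^{2,p}\subset C^1$ are compact. As there are no conformal Killing fields, $L^*L:W^{2,p}\to L^p$ is an isomorphism. Hence, for continuous $\varphi\ge0$, equation \eqref{vec} has a unique solution $W_\varphi\in W^{2,p}$. It depends continuously on $\varphi\in C^0$, and
\begin{equation}\label{West}
\|W_\varphi\|_{W^{2,p}}+\|LW_\varphi\|\le C\|\varphi\|^N .
\end{equation}
Since $L^*\sigma=0$, we also have
\begin{equation}\label{orth}
\int_M|t\sigma+LW_\varphi|^2=t^2\int_M|\sigma|^2+\int_M|LW_\varphi|^2 .
\end{equation}

Call $f\in C^0$ \emph{admissible} if the lowest eigenvalue $\mu$ of $\kappa\Delta+f$ is positive. In that case $\kappa\Delta+f:W^{2,p}\to L^p$ is an isomorphism, and $\mu$ has an eigenfunction in $W^{2,p}_+$. Every $f>0$ is admissible. So is $f=R$ when $\mathcal Y_g>0$, because H\"older's inequality gives $\mu\ge\mathcal Y_g\operatorname{Vol}(M)^{-2/n}$.

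We use the maximum principle in two forms.

\begin{Proposition}\label{mp}
Let $v\in W^{2,p}$.
\begin{itemize}
\item[(a)] If $\Delta v$ is continuous, then $\Delta v\ge0$ at every maximum point of $v$, and $\Delta v\le0$ at every minimum point.
\item[(b)] If $v>0$ and $\kappa\Delta v+Kv\ge0$ for a constant $K>0$, then $\min v\ge c\int_M(\kappa\Delta v+Kv)$, where $c=c(g,K)>0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Suppose $\Delta v<0$ at a maximum point, and hence near it. The strong maximum principle \cite[Theorem 8.19]{GT} makes $v$ constant near that point, which contradicts $\Delta v<0$. For minima, consider $-v$.

(b) The weak Harnack inequality \cite[Theorem 8.18]{GT} bounds the integral of $v$ over a small ball by a multiple of its infimum over the concentric ball of half the radius. Chaining such balls gives $\int_Mv\le C\min v$. Finally, $\int_M(\kappa\Delta v+Kv)=K\int_Mv$.
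\end{proof}

For $t\ge0$ and $\varphi\in C^0_+$, set
\[
F_t(\varphi)=|t\sigma+LW_\varphi|^2\varphi^{-N-1}-\beta\tau^2\varphi^{N-1}.
\]
The map $(t,\varphi)\mapsto F_t(\varphi)\in C^0$ is continuous. By \eqref{West}, it is bounded as long as $t$, $\varphi$ and $1/\varphi$ are bounded. Given $h\in C^0$, we consider the equation
\begin{equation}\tag{$E_{h,t}$}
\kappa\Delta\varphi+h\varphi=F_t(\varphi),\qquad\varphi\in W^{2,p}_+ .
\end{equation}
With $W=W_\varphi$, equation $(E_{R,t})$ is \eqref{CE} for the seed data $(g,\tau,t\sigma)$, and $(E_{f,0})$ is \eqref{modified}. Solutions have continuous Laplacian, so Proposition \ref{mp}(a) applies to them.

\begin{Lemma}[Blow-up]\label{blow}
Let $\varphi_i$ solve $(E_{h_i,t_i})$, with $\|h_i\|$ bounded. Let $\gamma_i\ge\|\varphi_i\|$ satisfy $\gamma_i\to\infty$ and $\gamma_i^{-N}t_i\to\theta<\infty$. Then a subsequence of $\varphi_i/\gamma_i$ converges uniformly to some $u\ge0$, and $V=W_u$ satisfies
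\begin{equation}\label{lim2}
\sqrt\beta\,\tau u^N=|\theta\sigma+LV|,\qquad
-\tfrac12L^*LV=\sqrt\beta\,|\theta\sigma+LV|\,\frac{d\tau}{\tau}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $u_i=\varphi_i/\gamma_i\le1$. By \eqref{West}, a subsequence of $W_{u_i}=\gamma_i^{-N}W_{\varphi_i}$ converges in $C^1$ to some $V$. Define the continuous function $u\ge0$ by the first identity in \eqref{lim2}. Multiplying $(E_{h_i,t_i})$ by $\gamma_i^{-2N}\varphi_i^{N+1}$ gives
\begin{equation}\label{resc}
\beta\tau^2\bigl(u_i^{2N}-u^{2N}\bigr)=-\kappa\gamma_i^{2-N}u_i^{N+1}\Delta u_i+o(1)\quad\text{uniformly on }M.
\end{equation}

Fix $\omega\in C^\infty(M)$. At a maximum point $x_i$ of $u_i-\omega$ we have $\Delta u_i\ge-\|\Delta\omega\|$. Since $\gamma_i^{2-N}\to0$ and $\min\tau>0$, \eqref{resc} yields $u_i(x_i)\le u(x_i)+o(1)$. Therefore
\[
\max(u_i-\omega)\le\|u-\omega\|+o(1).
\]
At a minimum point $y_i$ we have $\Delta u_i\le\|\Delta\omega\|$, so $u_i(y_i)\ge u(y_i)-o(1)$ and
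\[
\min(u_i-\omega)\ge-\|u-\omega\|-o(1).
\]
Thus $\limsup\|u_i-u\|\le2\|u-\omega\|$. As smooth functions are dense in $C^0$, we conclude that $u_i\to u$ uniformly. Hence $V=W_u$, and the vector equation for $W_u$ is the second identity in \eqref{lim2}.
\end{proof}

\begin{Lemma}[Lower bound]\label{lower}
For each $\Lambda\ge1$ there is $c_\Lambda>0$ with the following property. Let $\varphi\in W^{2,p}_+$ solve
\[
\kappa\Delta\varphi+h\varphi=\lambda F_t(\varphi)+q,
\]
where $\lambda\in[0,1]$, $h,q\in C^0$, $q\ge0$ and $\|\varphi\|,\|h\|\le\Lambda$. Then
\[
\min\varphi\ge c_\Lambda\int_M\bigl(\lambda|t\sigma+LW_\varphi|^2+q\bigr).
\]
\end{Lemma}

\begin{proof}
For $K=\Lambda+\beta\|\tau\|^2\Lambda^{N-2}$ we have
\[
\kappa\Delta\varphi+K\varphi\ge\Lambda^{-N-1}\bigl(\lambda|t\sigma+LW_\varphi|^2+q\bigr).
\]
Now apply Proposition \ref{mp}(b).
\end{proof}

\begin{Lemma}[Compactness]\label{compact}
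Let $\varphi_i$ solve $(E_{h,t_i})$, with $t_i\to t$. Suppose that $\sup_i\|\varphi_i\|<\infty$ and $\inf_i\|t_i\sigma+LW_{\varphi_i}\|>0$. Then a subsequence of $(\varphi_i,W_{\varphi_i})$ converges in $W^{2,p}\times W^{2,p}$ to $(\varphi,W_\varphi)$, where $\varphi>0$ solves $(E_{h,t})$.
\end{Lemma}

\begin{proof}
By \eqref{West}, a subsequence of $t_i\sigma+LW_{\varphi_i}$ converges uniformly, and its limit is not identically zero. Along it, Lemma \ref{lower} bounds $\varphi_i$ away from zero. So the bracket in
\[
\varphi_i=(\kappa\Delta+1)^{-1}\bigl[F_{t_i}(\varphi_i)+(1-h)\varphi_i\bigr]
\]
is bounded in $C^0$, and a further subsequence of $\varphi_i$ converges uniformly to some $\varphi>0$. The bracket then converges uniformly as well. Hence $\varphi_i\to\varphi$ in $W^{2,p}$, $\varphi$ solves $(E_{h,t})$, and $W_{\varphi_i}\to W_\varphi$ in $W^{2,p}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

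We recall the properties of the degree that we need; see \cite[\S8]{De}. A map is called compact if it is continuous and has relatively compact image.

\begin{Theorem}[Leray--Schauder degree]\label{LS}
Let $\Omega$ be a bounded open subset of a Banach space $X$. To each compact map $T:\overline\Omega\to X$ without fixed points on $\partial\Omega$ one can assign an integer $\deg(I-T,\Omega)$ with these properties.
\begin{itemize}
\item[(a)] It equals $1$ if $T$ is constant with value in $\Omega$, and $0$ if $T$ has no fixed point.
\item[(b)] It is invariant under compact homotopies $[0,1]\times\overline\Omega\to X$ without fixed points on $\partial\Omega$.
\item[(c)] It equals $\deg(I-T,\Omega')$ if $\Omega'\subset\Omega$ is open and contains all fixed points of $T$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{scale}
Let $t>0$. Since $\frac{N-2}{N+2}=\frac1{n-1}$, substitution shows that $(\varphi,W)$ solves \eqref{CE} for $(g,\tau,t\sigma)$ exactly when $(t^{-2/(N+2)}\varphi,\,t^{-1}W)$ solves it for $(g,t^{1/(n-1)}\tau,\sigma)$.
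\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that (ii) is false, and fix any admissible $f$.

\medskip
\textit{\textbf{Step 1.} An upper bound.}
Let $H=\max\{1,\|f\|,\|R\|\}$. There is $\Lambda>H$ such that
\begin{equation}\label{upper}
\varphi<\Lambda\quad\text{for all solutions of $(E_{h,t})$ with $\|h\|\le H$ and $0\le t\le1$.}
\end{equation}
Otherwise Lemma \ref{blow} applies with $\gamma_i=\|\varphi_i\|\to\infty$ and $\theta=0$. It gives $\|u\|=1$, so by \eqref{lim2} the form $V$ is a nonzero solution of \eqref{limit}.

By \eqref{upper}, \eqref{orth} and Lemma \ref{compact}, the solution set of \eqref{CE} is compact. If it is nonempty, then (i) holds. So we assume from now on that $(E_{R,1})$ has no solution, and we prove (iii).

\medskip
\textit{\textbf{Step 2.} A barrier.}
Write $P=\kappa\Delta+f$, and choose $e\in W^{2,p}_+$ with $Pe=\mu e$, $\mu>0$ and $\max e=1$. Suppose that $\varphi\in W^{2,p}_+$ solves
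\begin{equation}\label{hom}
P\varphi=\lambda F_t(\varphi)+(1-\lambda)\mu te
\end{equation}
for some $\lambda\in[0,1]$ and $t\ge0$. Let $m=\max(\varphi/e)$ be attained at $x$. Then $\varphi-me$ attains its maximum $0$ at $x$, so $P(\varphi-me)(x)\ge0$. Hence
\[
\mu me(x)\le P\varphi(x)\le\|t\sigma+LW_\varphi\|^2\,(me(x))^{-N-1}+\mu te(x).
\]
With $C_0=\mu^{-1}(\min e)^{-N-2}$, this gives
\begin{equation}\label{key}
(m-t)\,m^{N+1}\le C_0\|t\sigma+LW_\varphi\|^2 .
\end{equation}
If $t\le m^N$, then \eqref{key}, \eqref{West} and $\|\varphi\|\le m$ imply
\[
(1-m^{N-1})\,m^{N+2}\le C_1m^{2N},
\]
with $C_1$ independent of $\lambda$, $t$ and $\varphi$. Since $2N>N+2$, this fails for small $m$. We can therefore fix $r\in(0,1)$ such that
\begin{equation}\label{gap}
\max(\varphi/e)\ne r\quad\text{for all solutions of \eqref{hom} with $0\le\lambda\le1$ and $0\le t\le r^N$.}
\end{equation}

\medskip
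\textit{\textbf{Step 3.} Two solutions of $(E_{f,t})$.}
Fix $t\in(0,r^N]$, and choose
\[
0<\delta<\min\Bigl\{c_\Lambda t^2\!\int_M|\sigma|^2,\ \ c_\Lambda\mu t\!\int_Me,\ \ t\min e\Bigr\}.
\]
By Lemma \ref{lower} and \eqref{orth}, a function $\varphi\le\Lambda$ satisfies $\varphi>\delta$ if it solves \eqref{hom}, or if it solves $(E_{h,s})$ with $\|h\|\le H$ and $s\ge t$. Consider the bounded open sets
\[
\Omega'=\{\varphi\in C^0:\delta<\varphi<re\}\ \subset\ \Omega=\{\varphi\in C^0:\delta<\varphi<\Lambda\}
\]
and the maps
\[
T_{h,s}:\overline\Omega\to C^0,\qquad T_{h,s}(\varphi)=P^{-1}\bigl[F_s(\varphi)+(f-h)\varphi\bigr].
\]
The fixed points of $T_{h,s}$ are the solutions of $(E_{h,s})$ in $\overline\Omega$. For $\|h\|\le H$ and $s\in[t,1]$, the bracket is bounded and continuous in $(h,s,\varphi)$, and $P^{-1}$ is a compact linear operator on $C^0$. So the two homotopies below are compact.

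First, the fixed points of $\lambda T_{f,t}+(1-\lambda)te$ solve \eqref{hom}. By \eqref{gap} and the choice of $\delta$, none of them lies on $\partial\Omega'$. Since $te\in\Omega'$, we get
\[
\deg(I-T_{f,t},\Omega')=1 .
\]
Second, move $(h,s)$ along the segment from $(f,t)$ to $(R,1)$. By \eqref{upper} and the choice of $\delta$, no fixed point of $T_{h,s}$ lies on $\partial\Omega$. Since $(E_{R,1})$ has no solution, we get
\[
\deg(I-T_{f,t},\Omega)=\deg(I-T_{R,1},\Omega)=0 .
\]
By Theorem \ref{LS}(a) and (c), the equation $(E_{f,t})$ has a solution in $\Omega'$ and another solution $\varphi_t\in\Omega\setminus\Omega'$. The latter satisfies $\varphi_t<\Lambda$ and $\max(\varphi_t/e)\ge r$.

\medskip
\textit{\textbf{Step 4.} Conclusion.}
Applying \eqref{key} to $\varphi_t$, which solves \eqref{hom} with $\lambda=1$, we find
\[
C_0\|t\sigma+LW_{\varphi_t}\|^2\ge(r-r^N)\,r^{N+1}>0\qquad\text{for all }t\in(0,r^N].
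\]
Lemma \ref{compact}, used along a sequence $t_i\to0$, now gives a positive solution of $(E_{f,0})$, that is, of \eqref{modified}. As $f$ was an arbitrary admissible function, this proves the first part of (iii).

If $\mathcal Y_g>0$, take $f=R$. Step 3 gives two solutions of \eqref{CE} for $(g,\tau,t\sigma)$ for every $t\in(0,r^N]$. By Remark \ref{scale}, there are also two for $(g,t^{1/(n-1)}\tau,\sigma)$. This proves the second part.
\end{proof}

\section{Applications of Theorem \ref{main}}

The test form used below is that of \cite[Proposition 1.6]{DGH} and \cite{Ng2}. The normalization of $\gamma_i$ and the threshold for $a$ appear in \cite[Section 4]{Ng3}.

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $\xi=d\tau/\tau\in L^p$, so that $d\tau^a/\tau^a=a\xi$. We claim that if $\theta\ge0$ and $V\in W^{2,p}$ satisfy
\begin{equation}\label{lima}
-\tfrac12L^*LV=a\sqrt\beta\,|\theta\sigma+LV|\,\xi,
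\end{equation}
then $V=0$ and $\theta=0$. Put $A=\theta\sigma+LV$, and note that $L^*A=L^*LV$. Pairing \eqref{lima} with $\xi$ gives
\[
a\sqrt\beta\int_M|A|\,|\xi|^2=-\frac12\int_M\langle A,L\xi\rangle\le\frac c2\int_M|A|\,|\xi|^2 .
\]
The integration by parts is justified by approximating $A$ in $W^{1,p}\subset C^0$, since $\xi\in L^p$ and $L\xi\in L^{p/2}$. As $a\sqrt\beta>c/2$, we obtain $|A|\xi=0$. Then \eqref{lima} gives $V=0$, so $\theta|\sigma|\xi=0$, and hence $\theta=0$. This proves the claim. Its case $\theta=0$ is the assertion about the limit equation.

Now suppose that $\varphi_i$ solves \eqref{CE} for $(g,\tau^a,k_i\sigma)$, with $k_i\to\infty$. Let $\gamma_i=\max\{\|\varphi_i\|,k_i^{1/N}\}$, and pass to a subsequence such that $\gamma_i^{-N}k_i\to\theta$. Lemma \ref{blow}, with $\tau^a$ in place of $\tau$, gives $u$ and $V$ satisfying \eqref{lima}, with
\[
\sqrt\beta\,\tau^au^N=|\theta\sigma+LV|\qquad\text{and}\qquad\max\{\|u\|,\theta\}=1 .
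\]
By the claim, $V=0$ and $\theta=0$. Then $u=0$ as well, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the seed data $(g,\tau^a,k\sigma)$, Theorem \ref{nonex} rules out (i) and (ii) in Theorem \ref{main}. So (iii) holds, and with $f=R$ it gives both assertions.
\end{proof}

\end{document}
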